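\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\BPn}{BP\langle n\rangle}
\newcommand{\BPG}{BP^{(\!(G)\!)}\langle m\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
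\newtheorem*{introhhr}{Theorem \ref{thm:hhr}}
\numberwithin{equation}{section}

\title[A splitting criterion at all heights]{On a splitting criterion for complex oriented spectra at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Splittings of $\BPn\wedge\BPn$ apply to any spectrum that is a wedge of suspensions of $\BPn$. We give a criterion, in terms of the formal group, for an even complex oriented spectrum to be such a wedge after $p$-completion. It holds at all primes and heights, places no bound on the suspensions, and depends only on the formal group law modulo $p^2$. As an application, we split the underlying spectra of all the Hill--Hopkins--Ravenel theories $\BPG$, as suggested by Carrick and Hill.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result (Theorem \ref{thm:main}) is an algebraic condition on a formal group which forces a spectrum carrying it to split into copies of $\BPn$. Section \ref{sec:motivation} explains the problem and states the results, and Section \ref{sec:summary} describes the proof.

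\subsection{Motivation}\label{sec:motivation}

\subsubsection{Cooperations}
To compute with the $R$-based Adams spectral sequence, one first has to understand $R\wedge R$. Mahowald \cite{mahowald} and Kane \cite{kane} did this for $bo$ and $BP\langle1\rangle$ by splitting the smash square in terms of Brown--Gitler spectra. Building on Culver's calculations \cite{culver}, Tatum \cite{tatum} obtained such a splitting for $BP\langle2\rangle$.

The connective theories that come with useful extra structure, such as a group action, are usually larger than $\BPn$. If such a theory $R$ is a wedge of suspensions of $\BPn$, then $R\wedge R$ is a wedge of suspensions of $\BPn\wedge\BPn$, and every splitting of the latter applies to it. So one would like to know which theories are wedges of this kind.

\subsubsection{Recognizing wedges of $\BPn$}
It is not enough for $R_*$ to be free over $\Z_{(p)}[v_1,\dots,v_n]$, as $R=BP$ shows. Nor is it enough to add that $v_m\equiv0\bmod p$ for all $m>n$ (Proposition \ref{prop:sharp}).

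The known recognition theorems start from mod $p$ cohomology. Adams and Priddy \cite{AP} treated $n=1$, and Angeltveit--Lind \cite{AL} and Lee \cite{lee} treated higher heights. Lee shows that a finite type spectrum with the cohomology of a finite wedge $\bigvee\Sigma^{2d_i}\BPn$ is equivalent to that wedge, provided that $0\le d_i<p^{n+1}-1$ and that $p$ is odd or $n\le2$. He deduces that $tmf$ splits at primes $p\ge5$. These arguments show that all the potential obstructions lie in zero groups. Outside the stated range of suspensions the groups are no longer zero.

\subsubsection{Formal groups of finite rank}
We start from the formal group instead. Let $\sum\ell_mx^{p^m}$ be the logarithm of a $p$-typical formal group law over a torsion-free graded $\Z_{(p)}$-algebra $S$. Write $\xi^{(i)}$ for the $i$th ghost component of a Witt vector $\xi\in W(S)$. A \emph{type} of the law is a sequence of homogeneous Witt vectors $a_1,a_2,\dots$ such that
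\begin{equation}\label{eq:introtype}
p\ell_m=\sum_{j=1}^m\ell_{m-j}\,a_j^{(m-j)}\qquad(m\ge1).
\end{equation}
The Teichm\"uller lifts of the Hazewinkel generators form one type, and there are many others. We say that a formal group law has \emph{rank at most $n$} if it is strictly isomorphic to a $p$-typical law with a type such that
\[a_j\in pW(S)\quad\text{for all }j>n.\]

In the Cartier module, \eqref{eq:introtype} is the relation $F\gamma=\sum V^{j-1}a_j\gamma$. Finite relations with $a_n$ invertible are those coming from Zink's displays \cite{zink}, which Lawson \cite{lawson} used to construct periodic $\E_\infty$-rings. We require no invertibility, so the definition applies to connective theories.

Our theorem concerns \emph{even quotients} (Definition \ref{def:evenquotient}). These include all $p$-local $\E_\infty$-rings with even homotopy, and their quotients by regular sequences of non-zero-divisors.

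\begin{intromain}
Let $p$ be any prime and $n\ge0$. Let $R$ be an even quotient such that $R_*$ is torsion-free and its formal group law has rank at most $n$.
\begin{enumerate}
\item The unit $S^0\to R^\wedge_p$ extends to a map $\BPn\to R^\wedge_p$.
\item Suppose also that $R$ is connective, that $p,v_1,\dots,v_n$ is a regular sequence in $R_*$, and that $R_*/(p,v_1,\dots,v_n)$ is finite in each degree, with homogeneous basis $\{e_i\}$. Then
\[R^\wedge_p\simeq\Big(\bigvee_i\Sigma^{|e_i|}\BPn\Big)^\wedge_p.\]
\end{enumerate}
\end{intromain}

The wedge may be infinite, and there is no hypothesis on the cohomology of $R$. The rank condition depends only on the images of the $v_m$ modulo $p^2$ (Proposition \ref{prop:modp2}). In particular it holds whenever $v_m\in p^2R_*$ for all $m>n$, and the theorem fails if $p^2$ is replaced by $p$ here.

\subsubsection{Connective higher real $K$-theories}
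Let $G$ be a nontrivial cyclic $2$-group. The $G$-spectra $\BPG$ of \cite{HHR,BHSZ} have height $h=m|G|/2$, and their fixed points are higher analogues of $bo$. Carrick and Hill \cite{CH} proved that their underlying homotopy is finite over $\Z_{(2)}[v_1,\dots,v_h]$. In \cite[\S2.4, Question 1]{CH} they suggest that the underlying spectrum is a finite sum of shifts of forms of $BP\langle h\rangle$. We prove this after $2$-completion.

\begin{introhhr}
Let $g=|G|/2$, $m\ge1$ and $h=gm$. After $2$-completion, the underlying spectrum of $\BPG$ is equivalent to $\bigvee_d(\Sigma^{2d}BP\langle h\rangle)^{\vee n_d}$, where
\[\sum_dn_dq^d=\frac{\prod_{i=1}^h(1-q^{2^i-1})}{\prod_{i=1}^m(1-q^{2^i-1})^g}.\]
\end{introhhr}

For $G=C_4$ and $m=1$ this parallels the known splitting of $tmf_1(5)$ into three shifts of $tmf_1(3)$; see \cite{carrick}. For $G=C_8$ and $m=1$ there are $315$ summands. These suspensions do lie in Lee's range, but his theorem on wedges does not cover $p=2$ at heights above $2$.

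Our splittings are nonequivariant, and we do not address the part of Carrick and Hill's question that concerns fixed points. We do not prove a converse to Theorem \ref{thm:main}. Nor do we settle the existence of Brown--Gitler spectra at heights $n\ge3$, which is raised in \cite{tatum}.

\subsection{Summary of the paper}\label{sec:summary}

Section \ref{sec:background} collects facts about Witt vectors and quotients of even ring spectra. The proof then has three steps.

In Section \ref{sec:rank} we improve the coordinate. After a free extension of rings, every Witt vector becomes congruent modulo $p$ to a Teichm\"uller lift. Using this, we show that a law of rank at most $n$ acquires a coordinate in which each $v_m$ has weight at least $p^m$. Here $n$ chosen elements $y_1,\dots,y_n$ have the Brown--Gitler weights $p,\dots,p^n$.

In Section \ref{sec:vanishing} we prove that obstructions of such high weight vanish. We regard the Brown--Gitler summands of $H_*\BPn$ as vector bundles on punctured affine space, and bound the cohomology of their duals. This is a vanishing theorem of the same kind as those in \cite{AL,lee}, but the proof is different and works at $p=2$.

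In Section \ref{sec:obstructions} we build a universal spectrum carrying the improved coordinate, and use the vanishing theorem to map $\BPn$ into it. The free extension can be undone on the level of spectra, and the splittings follow in Section \ref{sec:splittings}.

\section{Background}\label{sec:background}

\subsection{Conventions}
All spectra, including $MU$, are $p$-local. Graded rings are commutative $\Z_{(p)}$-algebras, and elements are homogeneous. We write
\[MU_*=\Z_{(p)}[v_i,x_j],\]
where the $v_i$ ($i\ge1$) are the Hazewinkel generators, $j$ runs over the positive integers not of the form $p^i-1$, and the $x_j$ lie in the kernel of Quillen's map $MU_*\to BP_*$. We put $v_0=p$ and
\[\BPn=MU/(x_j,\ v_m: m>n).\]

We have $MU_*MU=MU_*[t_i,\eta_R(x_j)]$, and we put $t_0=1$. By \cite[\S A2.2]{ravenel}, the right unit satisfies $\eta_R(v_m)\equiv\sum v_it_{m-i}^{p^i}$ modulo $(p,v_1,v_2,\dots)^2$. (The Araki and Hazewinkel generators agree modulo this ideal.) So we may fix $g_{m,i}\in MU_*MU$ with
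\begin{equation}\label{eq:rightunit}
\eta_R(v_m)=\sum_{i=0}^mv_i\,g_{m,i},\qquad g_{m,i}\equiv t_{m-i}^{p^i}\bmod(p,v_1,v_2,\dots).
\end{equation}

\subsection{Witt vectors}
A Witt vector $\xi=(\xi_0,\xi_1,\dots)\in W(S)$ has degree $d$ if $|\xi_i|=p^id$ for all $i$. The Teichm\"uller lift, Frobenius and Verschiebung satisfy
\[[s]^{(i)}=s^{p^i},\qquad(F\xi)^{(i)}=\xi^{(i+1)},\qquad(V\xi)^{(i+1)}=p\,\xi^{(i)},\qquad(V\xi)^{(0)}=0.\]
Every Witt vector is uniquely of the form $[s]+Vc$.

\begin{lemma}\label{lem:wittweight}
Let $S=\cI_0\supset\cI_1\supset\cdots$ be ideals with $\cI_k\cI_l\subset\cI_{k+l}$, and let $W_{\ge k}$ be the set of $\xi$ with $\xi_i\in\cI_{kp^i}$ for all $i$. Then $W_{\ge k}$ is an ideal of $W(S)$, and $F(W_{\ge k})\subset W_{\ge pk}$. Moreover, $[s]+Vc\in W_{\ge k}$ if and only if $s\in\cI_k$ and $c\in W_{\ge pk}$.
\end{lemma}

\begin{proof}
Give the $i$th Witt coordinate weight $p^i$. The $i$th coordinate of a sum or difference is isobaric of weight $p^i$. That of a product is isobaric of weight $p^i$ in each factor, and that of $F\xi$ is isobaric of weight $p^{i+1}$. Finally, $[s]+Vc=(s,c_0,c_1,\dots)$.
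\end{proof}

The next lemma is familiar from the description of the de Rham stack of the affine line as $W/p$ \cite{drinfeld}.

\begin{lemma}\label{lem:cover}
Let $d>0$ be even, let $|y|=d$, and let $|\xi_i|=|b_i|=p^id$. The ring map
\[\Z_{(p)}[\xi_0,\xi_1,\dots]\longrightarrow\Z_{(p)}[y,b_0,b_1,\dots],\qquad\xi\longmapsto[y]+pb,\]
makes the target a free module on the monomials $\prod b_i^{k_i}$ with $0\le k_i<p$.
\end{lemma}

\begin{proof}
In characteristic $p$ we have $[y]+pb=(y,b_0^p,b_1^p,\dots)$, so the claim holds modulo $p$. Both rings are finite free $\Z_{(p)}$-modules in each degree, so it holds integrally.
\end{proof}

\subsection{Even quotients}
An $\E_\infty$-ring $A$ is \emph{even} if $A_*$ is concentrated in even degrees. For an $A$-module $M$ and a countable sequence $z_i\in A_*$, we write $M/(z_1,z_2,\dots)$ for the smash product over $A$ of $M$ with all the cofibers $A/z_i$. The sequence need not be regular. We say that $z$ \emph{acts trivially} on $M$ if multiplication by $z$ is null as a map of $A$-modules. Such elements form an ideal.

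The following lemma is standard (compare \cite[Chapter V]{ekmm}). It applies equally to graded rings and modules.

\begin{lemma}\label{lem:null}
Let $A$ be an even $\E_\infty$-ring.
\begin{enumerate}
\item If each $z_i$ is a non-zero-divisor in $A_*$, then each $z_i$ acts trivially on $M/(z_1,z_2,\dots)$.
\item If each $z_i$ acts trivially on $N$, then every $A$-module map $M\to N$ extends over $M/(z_1,z_2,\dots)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z$ is a non-zero-divisor, then $A/z$ has no odd homotopy. So a module map $\Sigma^{|z|}A/z\to A/z$ is determined by its restriction to the bottom cell, and $z$ acts trivially on $A/z$. This gives (1). For (2), extend over one cofiber at a time and pass to the colimit.
\end{proof}

\begin{definition}\label{def:evenquotient}
An \emph{even quotient} is a module $R$ over an even $\E_\infty$-ring $A$, together with a module map $A\to R$, such that $A_*\to R_*$ is surjective and its kernel acts trivially on $R$.
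\end{definition}

Thus $R_*$ is a ring, and a complex orientation of $A$ gives it a formal group law, well defined up to strict isomorphism. By Lemma \ref{lem:null}, if the $z_i$ are non-zero-divisors in $A_*$ and form a regular sequence in $R_*$, then $R/(z_1,z_2,\dots)$ is again an even quotient.

Periodic complex bordism $\bigvee_{k\in\Z}\Sigma^{2k}MU$ is a $\Z$-graded $\E_\infty$-ring. Restricting it along multiplication by $d\colon\N\to\Z$ gives an $\N$-graded $\E_\infty$-$MU$-algebra $MU[z]$ with $|z|=2d$; such algebras are used in \cite{HW}. We call a smash product over $MU$ of countably many of these a \emph{polynomial $MU$-algebra}. Any assignment of integers to its variables makes it a $\Z$-graded $\E_\infty$-ring.

If $B=MU[z_1,z_2,\dots]$ is polynomial, then
\[\pi_*(A\wedge B)=A_*[\beta_1,\beta_2,\dots][z_1,z_2,\dots],\]
where the $\beta_i$ are the coefficients of the universal strict isomorphism. This is free over $A_*$, so $R\wedge B$ is an even quotient of $A\wedge B$.

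\begin{lemma}\label{lem:module}
Let $R$ be an even quotient of $A$, and let $B$ be a polynomial $MU$-algebra. Let $\varphi\colon B_*\to R_*$ be a ring map whose restriction to $MU_*$ classifies a law strictly isomorphic to that of $R$. Then $R$ can be made an even quotient of $A\wedge B$ on which $B_*$ acts through $\varphi$.
\end{lemma}

\begin{proof}
The isomorphism extends $\varphi$ to an $A_*$-algebra map $\pi_*(A\wedge B)\to R_*$. Lift the images of $\beta_i$ and $z_i$ to $\tilde\beta_i,\tilde z_i\in A_*$. Then $R\to(R\wedge B)/(\beta_i-\tilde\beta_i,\ z_i-\tilde z_i)$ is an equivalence.
\end{proof}

\begin{lemma}\label{lem:realizecover}
Let $R$ be an even quotient, and let $a_1,\dots,a_n\in W(R_*)$ have positive even degrees. There is an even quotient $R'$ with the following properties.
\begin{enumerate}
\item $R'_*$ is an $R_*$-algebra, free as a module, and carries the induced formal group law.
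\item In $W(R'_*)$ we can write $a_j=[y_j]+pb_j$ for $1\le j\le n$.
\item There is a map of spectra $R'\to R$ preserving the unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=MU[y_j,b_{j,i}:1\le j\le n,\ i\ge0]$, and lift the coordinates of $a_j$ to $\tilde a_{j,i}\in A_*$. Put
\[R'=(R\wedge B)\big/\big(\beta_i,\ ([y_j]+pb_j)_i-\tilde a_{j,i}\big).\]
By Lemma \ref{lem:cover}, $\pi_*(A\wedge B)$ is free over the polynomial $A_*$-algebra on the displayed elements. So they are non-zero-divisors and form a regular sequence in $\pi_*(R\wedge B)$. Moreover $R'_*$ is free over $R_*$ on a set of monomials $\mu$ which includes $1$. Multiplication by these monomials gives an equivalence $\bigvee_\mu\Sigma^{|\mu|}R\to R'$. Projection onto the summand $\mu=1$ proves (3).
\end{proof}

\section{The rank of a formal group law}\label{sec:rank}

Throughout this section $S$ is torsion-free. The formalism is that of Cartier, Honda and Hazewinkel \cite{hazewinkel}, written in ghost components.

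\subsection{Types}
Let $\W(S)$ be the ring of series $\sum_{j\ge0}u_jT^j$, where $u_j\in W(S)$ has degree $2(p^j-1)$, with multiplication determined by $T\xi=F(\xi)T$. Series with constant term $1$ are invertible. This ring acts on the right on sequences $\ell=(\ell_0,\ell_1,\dots)$ in $S\otimes\Q$ by
\[(\ell\cdot u)_m=\sum_{j=0}^m\ell_{m-j}\,u_j^{(m-j)}.\]
Put $\delta=(1,0,0,\dots)$.

Let $\ell$ be the sequence of logarithm coefficients of a $p$-typical law over $S$, and write $v_m\in S$ for the images of the Hazewinkel generators. Equation \eqref{eq:introtype} says that $\alpha=\sum_{j\ge1}a_jT^j$ is a type if and only if
\[\ell\cdot(p-\alpha)=p\delta.\]
By Hazewinkel's recursion, $\sum[v_j]T^j$ is the unique type with Teichm\"uller coefficients.

\begin{lemma}\label{lem:straighten}
Let $u=\sum_{j\ge1}u_jT^j$, and define $s_m\in S$ and $c_m\in W(S)$ recursively by
\[[s_m]+Vc_m=u_m+\sum_{j=1}^{m-1}[v_{m-j}]\,F^{m-j-1}c_j.\]
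Then $\ell\cdot u=\ell\cdot\sum_{m\ge1}[s_m]T^m$.
\end{lemma}

\begin{proof}
For $k\ge1$, Hazewinkel's recursion gives
\[\ell_k\,(Vc)^{(k)}=p\ell_k\,c^{(k-1)}=\sum_{i=1}^k\ell_{k-i}\,v_i^{p^{k-i}}c^{(k-1)}=\sum_{i=1}^k\ell_{k-i}\big([v_i]F^{i-1}c\big)^{(k-i)}.\]
Both ends vanish for $k=0$. Thus $\ell\cdot(Vc_j)T^j=\ell\cdot\sum_{i\ge1}[v_i]F^{i-1}(c_j)T^{i+j}$. Now multiply the defining equation by $T^m$, sum over $m$, and act on $\ell$. The terms involving the $c_j$ cancel.
\end{proof}

\begin{corollary}\label{cor:types}
\leavevmode
\begin{enumerate}
\item If $u\in\W(S)$ has constant term $1$, then $\ell\cdot u$ is the logarithm of a $p$-typical law over $S$ strictly isomorphic to the given one.
\item A series $\sum_{j\ge1} a_jT^j$ is a type if and only if there are $c_j\in W(S)$ with
\begin{equation}\label{eq:recursion}
[v_m]+Vc_m=a_m+\sum_{j=1}^{m-1}[v_{m-j}]\,F^{m-j-1}c_j\qquad(m\ge1).
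\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:straighten} applied to $u-1$, we have $(\ell\cdot u)_m=\sum_i\ell_is_{m-i}^{p^i}$ with $s_0=1$ and $s_j\in S$. This is the usual formula for a strict isomorphism of $p$-typical laws \cite[A2.1.27]{ravenel}, which proves (1). For (2), apply the lemma to $u=\alpha$. Then $\alpha$ is a type exactly when $\sum[s_m]T^m$ is, that is, when $s_m=v_m$ for all $m$.
\end{proof}

Taking zeroth coordinates in \eqref{eq:recursion} gives $v_m\equiv a_m^{(0)}$ modulo $(v_1,\dots,v_{m-1})$. The ideals $(p,v_1,\dots,v_m)$ are invariant under strict isomorphism. So for any law of rank at most $n$,
\begin{equation}\label{eq:inI}
v_m\in(p,v_1,\dots,v_n)\quad\text{for all }m.
\end{equation}

\begin{proposition}\label{prop:modp2}
Suppose that two $p$-typical laws over $S$ satisfy $v_m\equiv v'_m\bmod p^2$ for all $m$. Then every type of the first is congruent modulo $p\W(S)$ to a type of the second. Consequently one law has rank at most $n$ if and only if the other does. In particular, a law with $v_m\in p^2S$ for all $m>n$ has rank at most $n$.
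\end{proposition}

\begin{proof}
In $\Z[v,s]$, the element $\big((v+p^2s)^{p^i}-v^{p^i}\big)/p$ is divisible by $p^{i+1}$. By Dwork's lemma these elements are the ghost components of a Witt vector. Hence $[v_m]\equiv[v'_m]$ modulo $pW(S)$. Given a type of the first law, keep the same $c_j$ and use \eqref{eq:recursion} to define a type of the second.

For the statement about rank, apply the same change of coordinate $(t_1,t_2,\dots)$ to both laws. The new generators are given by the same integral polynomials $\eta_R(v_m)$, so they are still congruent modulo $p^2$.
\end{proof}

\subsection{A coordinate of high weight}
Fix $n$, and put
\[U=\Z_{(p)}[y_1,\dots,y_n,\ b_{j,i}: j\ge1,\ i\ge0],\qquad|y_j|=2(p^j-1),\quad|b_{j,i}|=2p^i(p^j-1).\]
Let $b_j=(b_{j,0},b_{j,1},\dots)\in W(U)$, and put $y_j=0$ for $j>n$. Give monomials a weight by setting $\wt(y_j)=p^j$ and $\wt(b_{j,i})=0$. Let $\cI_k$ be the span of the monomials of weight at least $k$.

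\begin{proposition}\label{prop:coordinate}
There are elements $\nu_m\in U$ of degree $2(p^m-1)$ with the following properties.
\begin{enumerate}
\item $\nu_m\in\cI_{p^m}$.
\item $\nu_m\equiv y_m$ modulo the ideal generated by all the $b_{j,i}$.
\item Let $U\to S$ be a ring map. Suppose that a $p$-typical law over $S$ has the image of $\sum_j([y_j]+pb_j)T^j$ as a type. Then it is strictly isomorphic to the $p$-typical law for which $v_m$ is the image of $\nu_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\W(U)$, put $\theta=1-\sum b_jT^j$ and $\theta^{-1}=\sum u_iT^i$, and define
\[\alpha'=\theta^{-1}\sum_j[y_j]T^j=\sum_ma'_mT^m,\qquad a'_m=\sum_{j=1}^mu_{m-j}\,[y_j^{p^{m-j}}].\]
Each $y_j^{p^{m-j}}$ lies in $\cI_{p^m}$, so $a'_m\in W_{\ge p^m}$. Define $\nu_m$ and $c_m$ by
\[[\nu_m]+Vc_m=a'_m+\sum_{j=1}^{m-1}[\nu_{m-j}]\,F^{m-j-1}c_j.\]
If $c_j\in W_{\ge p^{j+1}}$ for $j<m$, then Lemma \ref{lem:wittweight} puts the right side in $W_{\ge p^m}$. Hence $\nu_m\in\cI_{p^m}$ and $c_m\in W_{\ge p^{m+1}}$. This proves (1) by induction. When all $b_{j,i}$ are set to zero, we get $a'_m=[y_m]$ and $c_m=0$, which proves (2).

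For (3), let $\ell$ be the logarithm and $\alpha$ the given type. By Corollary \ref{cor:types}(1), $\ell'=\ell\cdot\theta$ is the logarithm of a strictly isomorphic law. We have
\[\ell'\cdot(p-\alpha')=\ell\cdot\Big(p\theta-\sum[y_j]T^j\Big)=\ell\cdot(p-\alpha)=p\delta.\]
So $\alpha'$ is a type of this law. By \eqref{eq:recursion}, its Hazewinkel generators are the images of the $\nu_m$.
\end{proof}

\section{A vanishing theorem for the Brown--Gitler summands}\label{sec:vanishing}

\subsection{The statement}
Let $Q=\F_p[w_0,\dots,w_n]$. Let $\cK$ be the Koszul complex over $Q[t_1,t_2,\dots]$ on the elements
\[r_m=\sum_{i=0}^nw_i\,t_{m-i}^{p^i}\qquad(m>n),\]
with exterior generators $\epsilon_m$ satisfying $d\epsilon_m=r_m$. It is a complex of free $Q$-modules. We grade it by
\begin{equation}\label{eq:deg}
\deg w_i=p^i,\qquad\deg t_j=p^j-1,\qquad\deg\epsilon_m=p^m.
\end{equation}
In this section ``degree'' always refers to this grading. The degree of a homomorphism is the amount by which it raises degrees.

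There is a second grading, in which $t_j$ has weight $p^j$, $\epsilon_m$ has weight $p^m$, and $Q$ has weight zero. It splits $\cK=\bigoplus_k\cK_k$ into bounded complexes of finitely generated free modules. Up to signs, $\cK$ is $Q\otimes H_*\BPn$ with differential $\sum w_iQ_i$, and the $\cK_k$ correspond to the Brown--Gitler summands used in \cite{culver,tatum}.

\begin{theorem}\label{thm:vanishing}
For every $s\ge1$, the group $H^s\Hom_Q(\cK,Q)$ is zero in degrees $\ge0$.
\end{theorem}

\subsection{Bounds for vector bundles}
Let $X=\Spec Q\setminus\{0\}$. The local cohomology of $Q$ at the origin lies in negative degrees. So if $P$ is a finitely generated free $Q$-module with generators in degrees $\le0$, then
\begin{equation}\label{eq:localcoh}
P\longrightarrow R\Gamma(X,P)\quad\text{is a quasi-isomorphism in degrees}\ \ge0.
\end{equation}

\begin{definition}
A graded vector bundle $\cV$ on $X$ is \emph{bounded by $d$} if there is a graded exact sequence
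\[\cdots\to P_1\to P_0\to\cV\to0\]
on $X$ in which each $P_i$ is finitely generated and free on generators of degree at most $d$.
\end{definition}

Let $\bar S(\cV)=\bigoplus_e\bar S^e(\cV)$ be the quotient of the symmetric algebra by the $p$th powers of the sections of $\cV$.

\begin{lemma}\label{lem:bounds}
\leavevmode
\begin{enumerate}
\item If $\cV$ is bounded by $0$, then $H^s(X,\cV)$ is zero in degrees $\ge0$ for all $s\ge1$.
\item If $\cV$ and $\cV'$ are bounded by $d$ and $d'$, then $\cV\otimes\cV'$ is bounded by $d+d'$.
\item If $\cV$ is bounded by $d$, then $\Lambda^e\cV$ and $\bar S^e(\cV^\vee)^\vee$ are bounded by $ed$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the kernel $\cV_1$ of $P_0\to\cV$ is again bounded by $0$. By \eqref{eq:localcoh}, $H^s(X,\cV)\to H^{s+1}(X,\cV_1)$ is injective in degrees $\ge0$. Iterate, and use that $X$ is covered by $n+1$ affine opens.

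On an affine open, the resolution $P_\bullet\to\cV$ is a chain homotopy equivalence. So tensor products of resolutions are resolutions, which proves (2).

For (3) we use the construction of Dold and Puppe \cite{DP}. The simplicial bundle corresponding to $P_\bullet$ has terms that are finite sums of the $P_i$. Locally it is simplicially homotopy equivalent to the constant object $\cV$. Applying either functor termwise preserves simplicial homotopies, and so gives a resolution. Both functors take a free module with generators of degree at most $d$ to a free module with generators of degree at most $ed$.
\end{proof}

\subsection{The bundles of primitives}
For $m\ge1$, let $L_m\subset\cO_X[t_1,t_2,\dots]$ be the free module on
\[z_{m,i}=t_{m-i}^{p^i}\quad(0\le i<m),\qquad\deg z_{m,i}=p^m-p^i.\]
Let $N_m\subset L_m$ be spanned by the elements
\[r_{m-a}^{p^a}=\sum_{i=0}^nw_i^{p^a}z_{m,i+a}\qquad(0\le a<m-n),\]
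each of degree $p^m$. In particular $N_m=0$ for $m\le n$.

At a point of $X$, let $w_j$ be the first nonzero coordinate. Then the first nonzero term of $r_{m-a}^{p^a}$ involves $z_{m,j+a}$, so these elements are linearly independent at that point. Hence they form a basis of $N_m$, and $\cP_m=L_m/N_m$ is a vector bundle of rank $\min(m,n)$.

\begin{lemma}\label{lem:primitive}
The bundle $\cP_m^\vee$ is bounded by $0$.
\end{lemma}

\begin{proof}
If $n=0$ it is zero, and if $m\le n$ it is free on generators of negative degree. So let $m>n\ge1$. The resolution $N_m\to L_m$ shows that $\cP_m$ is bounded by $p^m$. It also shows that $\det\cP_m$ is free on a generator of degree
\[\sum_{i=0}^{m-1}(p^m-p^i)-(m-n)p^m=np^m-(1+p+\dots+p^{m-1}).\]
By Lemma \ref{lem:bounds}, the bundle $\cP_m^\vee\cong\Lambda^{n-1}\cP_m\otimes(\det\cP_m)^{-1}$ is bounded by
\[(n-1)p^m-np^m+(1+p+\dots+p^{m-1}).\]
This is negative for every prime $p$.
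\end{proof}

\begin{lemma}\label{lem:pbw}
On $X$, the complex $\cK_k$ is a resolution of a vector bundle $\cM_k$. This bundle has a finite graded filtration whose quotients are sums of bundles $\bigotimes_m\bar S^{e_m}(\cP_m)$ with $\sum e_mp^m=k$.
\end{lemma}

\begin{proof}
The $p$th power makes $L=\bigoplus L_m$ an abelian restricted Lie algebra, and $N=\bigoplus N_m$ is a restricted ideal. Their restricted enveloping algebras are the polynomial algebras
\[u(L)=\cO_X[t_1,t_2,\dots],\qquad u(N)=\cO_X[r_{n+1},r_{n+2},\dots].\]
At each stalk, a basis of $N$ extends to a basis of $L$. The restricted Poincar\'e--Birkhoff--Witt theorem says that monomials in a basis, with all exponents less than $p$, form a basis of the enveloping algebra.

It follows that $u(L)$ is stalkwise free over $u(N)$. So the $r_m$ form a regular sequence, with quotient $u(L/N)$. It also follows that the filtration of $u(L/N)$ by word length has associated graded $\bar S(L/N)=\bigotimes_m\bar S(\cP_m)$. Now take the part of weight $k$.
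\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
It suffices to treat each $\cK_k$. The complex $\Hom_Q(\cK_k,Q)$ is bounded and consists of free modules with generators in degrees $\le0$. By \eqref{eq:localcoh} and Lemma \ref{lem:pbw}, its cohomology in degrees $\ge0$ is that of $\cM_k^\vee$ on $X$.

The bundle $\cM_k^\vee$ is filtered by the bundles $\bigotimes_m\bar S^{e_m}(\cP_m)^\vee$. These are bounded by $0$, by Lemmas \ref{lem:primitive} and \ref{lem:bounds}. Lemma \ref{lem:bounds}(1) finishes the proof.
\end{proof}

\section{Analyzing the obstructions in the universal example}\label{sec:obstructions}

\subsection{The universal example}
We record the weight estimate of Proposition \ref{prop:coordinate} with a Rees construction. It is an explicit substitute for synthetic spectra \cite{pstragowski}. Consider the polynomial $MU$-algebra
\[B=MU[\tau,\ w_0,\dots,w_n,\ b_{j,i}: j\ge1,\ i\ge0].\]
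We give it an extra grading, called \emph{length}, in which $MU$ has length zero. For an element $z$, put $\deg z=|z|/2+\operatorname{length}(z)$. The variables are graded as follows.
\[
\begin{array}{c|ccc}
&\text{dimension}&\text{length}&\deg\\\hline
\tau&0&-1&-1\\
w_i&2(p^i-1)&1&p^i\\
b_{j,i}&2p^i(p^j-1)&-p^i(p^j-1)&0
\end{array}
\]
In this section, modules are graded by length and maps preserve length.

Let $\tilde\nu_m\in B_*$ be obtained from $\nu_m$ by replacing each monomial $y^Ib^J$ with $\tau^{\wt(y^I)-p^m}w^Ib^J$. The exponent of $\tau$ is nonnegative by Proposition \ref{prop:coordinate}(1). The element $\tilde\nu_m$ has dimension $2(p^m-1)$ and $\deg\tilde\nu_m=p^m$, so it has length $1$.

Let $\mathcal J$ be the sequence consisting of all the $x_j$, all the $v_m-\tau\tilde\nu_m$ for $m\ge1$, and $p-\tau w_0$. It is regular, and $Y=B/\mathcal J$ has
\[Y_*=\Z_{(p)}[\tau,w_0,\dots,w_n,b_{j,i}]/(p-\tau w_0).\]
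Let $Y_0$ be the summand of length zero. Our goal is the following.

\begin{proposition}\label{prop:universal}
The unit of $(Y_0)^\wedge_p$ extends to a map $\BPn\to(Y_0)^\wedge_p$.
\end{proposition}

List $\tau$ and the $b_{j,i}$ as $z_1=\tau,z_2,z_3,\dots$, and form the tower
\[Y(k)=Y/(z_1^k,\dots,z_k^k,z_{k+1},z_{k+2},\dots),\qquad\widehat Y=\lim_kY(k).\]
Then $Y(1)_*=Q$. For a monomial $\mu$ in the $z_i$, let $\mu Y(1)$ be $Y(1)$ shifted by the dimension and length of $\mu$. The fiber of $Y(k+1)\to Y(k)$ is a finite extension of modules $\mu Y(1)$. By the table, every such $\mu$ has $\deg\mu\le0$.

\begin{lemma}\label{lem:completion}
The length zero part of $\widehat Y$ is $(Y_0)^\wedge_p$.
\end{lemma}

\begin{proof}
Since $\tau w_0=p$, the group $\pi_dY_0$ is finitely generated over $\Z_{(p)}$. For large $k$, the length zero part of $\pi_dY(k)$ is the quotient of $\pi_dY_0$ by its intersection with $\tau^kY_*$. This intersection contains $p^k\pi_dY_0$.

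Conversely, a monomial of dimension $d$ contains at most $d/2$ factors $w_i$ with $i\ge1$. If it has length zero and is divisible by $\tau^k$, then it is divisible by $w_0^{k-d/2}$, and hence by $p^{k-d/2}$. So the tower computes the $p$-adic completion of $\pi_dY_0$.
\end{proof}

\subsection{The potential obstructions}
Let $D=B\wedge MU$, where the second factor has length zero. Its homotopy ring is a domain. For $m>n$, use \eqref{eq:rightunit} to define the element
\[\tilde r_m=w_0\,g_{m,0}+\sum_{i=1}^m\tilde\nu_i\,g_{m,i}\in D_*\]
of length $1$. Then
\begin{equation}\label{eq:rees}
\eta_R(v_m)\equiv\tau\tilde r_m\pmod{\mathcal JD_*}.
\end{equation}
Put $K=D/(\eta_R(x_j),\ \tilde r_m: m>n)$.

The module $K_0=D/(\eta_R(x_j))$ is free over $B$, with homotopy $B_*[t_1,t_2,\dots]$. Filter $K$ by the number of cones used, so that
\[K_s/K_{s-1}\simeq\Sigma^s\bigvee_{n<m_1<\dots<m_s}K_0\cdot\epsilon_{m_1}\cdots\epsilon_{m_s}.\]
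Here $\epsilon_m$ has the dimension and length of $\tilde r_m$, and $K_{-1}=0$. The connecting maps are the Koszul differentials. By \eqref{eq:rightunit} and Proposition \ref{prop:coordinate}(2), the image of $\tilde r_m$ in $Q[t_1,t_2,\dots]$ is $r_m$. So applying $Q\otimes_{B_*}-$ to this Koszul complex gives $\cK$, with the grading \eqref{eq:deg}.

\begin{lemma}\label{lem:obstruction}
For every monomial $\mu$ in the $z_i$, every $B$-module map $f\colon K\to\Sigma\mu Y(1)$ is null.
\end{lemma}

\begin{proof}
We show by induction on $s\ge0$ that $f|K_s$ is null. If $f|K_{s-1}$ is null, then $f$ factors through $K/K_{s-1}$. Restricting to $K_s/K_{s-1}$ gives an $s$-cocycle in $\Hom_Q(\cK,\mu Q)$ which preserves length and raises dimension by $s-1$. (We do not count the suspension $\Sigma^s$ in the dimensions of $\cK$.)

If $s$ is even, this cocycle is zero by parity. If $s$ is odd, then as a map to $Q$ it has degree
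\[\frac{s-1}2-\deg\mu\ \ge\ 0.\]
So it is a coboundary by Theorem \ref{thm:vanishing}. This means that it factors through the connecting map $K_s/K_{s-1}\to\Sigma K_{s-1}/K_{s-2}$. In both cases $f|K_s$ is null.

The generators of $K_s/K_{s-1}$ all have length $s$, and there are finitely many in each dimension. The module $\mu Q$ is finite in each length. So the groups of $B$-module maps $K_s\to\mu Y(1)$ are finite. There is therefore no $\lim^1$ term, and $f$ is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:universal}]
Regard $Y(1)$ as a $D$-module through the multiplication $D\to B$, which sends $t_i$ to zero for $i\ge1$. The elements $\eta_R(x_j)$ and $\tilde r_m$ map to zero in $Q$, so they act trivially on $Y(1)$. By Lemma \ref{lem:null}, there is a map $K\to Y(1)$ sending $1$ to $1$. By Lemma \ref{lem:obstruction}, it lifts through the tower to a $B$-module map $K\to\widehat Y$.

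The elements of $\mathcal J$ act trivially on $Y$. The tower is obtained by smashing $Y$ over $B$ with a tower of $B$-modules, so they also act trivially on $\widehat Y$. Hence our map extends over $K/\mathcal J$.

By Lemma \ref{lem:null}(1) and \eqref{eq:rees}, the elements $\eta_R(x_j)$ and $\eta_R(v_m)$ for $m>n$ act trivially on the $D$-module $K/\mathcal J$. So $D\to K/\mathcal J$ extends over
\[D/(\eta_R(x_j),\ \eta_R(v_m): m>n)=B\wedge\BPn.\]
We obtain a composite
\[\BPn\to B\wedge\BPn\to K/\mathcal J\to\widehat Y.\]
It lands in length zero, which is $(Y_0)^\wedge_p$ by Lemma \ref{lem:completion}. The image of $1$ in $\pi_0(Y_0)^\wedge_p=\Z_p$ is congruent to $1$ modulo $p$. Multiplying by its inverse gives the required map.
\end{proof}

\section{Constructing the splittings}\label{sec:splittings}

\subsection{The main theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $p$ be any prime and $n\ge0$. Let $R$ be an even quotient such that $R_*$ is torsion-free and its formal group law has rank at most $n$.
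\begin{enumerate}
\item The unit $S^0\to R^\wedge_p$ extends to a map $f\colon\BPn\to R^\wedge_p$.
\item Suppose also that $R$ is connective, that $p,v_1,\dots,v_n$ is a regular sequence in $R_*$, and that $R_*/(p,v_1,\dots,v_n)$ is finite in each degree, with homogeneous basis $\{e_i\}$. Then
\[R^\wedge_p\simeq\Big(\bigvee_i\Sigma^{|e_i|}\BPn\Big)^\wedge_p.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a $p$-typical coordinate and a type with $a_j=pb_j$ for $j>n$. Apply Lemma \ref{lem:realizecover} to $a_1,\dots,a_n$. Over the torsion-free ring $R'_*$, the type becomes $\sum([y_j]+pb_j)T^j$. By Proposition \ref{prop:coordinate}(3), the law of $R'$ is strictly isomorphic to the $p$-typical law with $v_m=\nu_m(y,b)$.

Forget the length grading, and define $\varphi\colon B_*\to R'_*$ by
\[x_j\mapsto0,\quad v_m\mapsto\nu_m(y,b),\quad\tau\mapsto1,\quad w_0\mapsto p,\quad w_i\mapsto y_i\ (i\ge1),\quad b_{j,i}\mapsto b_{j,i}.\]
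This map kills $\mathcal J$. By Lemma \ref{lem:module}, $R'$ is a $B$-module on which $\mathcal J$ acts trivially, so its unit extends to a map $Y\to R'$. With Proposition \ref{prop:universal}, we obtain maps
\[\BPn\to(Y_0)^\wedge_p\to(R')^\wedge_p\to R^\wedge_p,\]
each preserving the unit. This proves (1).

For (2), use Lemma \ref{lem:module} to make $R$ an even quotient of an $\E_\infty$-$MU$-algebra $A$, in such a way that the $x_j$ map to zero in $R_*$. Lift the $e_i$ to $A_*$, and let
\[\Phi=(e_i\cdot f)_i\colon\bigvee_i\Sigma^{|e_i|}\BPn\longrightarrow R^\wedge_p.\]
Both sides are connective, so it suffices to show that $\Phi$ is an isomorphism in mod $p$ homology.

Let $\bar R=R/(p,v_1,\dots,v_n)$, so that $\pi_*\bar R$ has basis $\{e_i\}$. Each of $p,v_1,\dots,v_n$ acts trivially on its cofiber over $MU$, and hence on the $A$-module $\bar R$. By \eqref{eq:inI}, so do all the $v_m$, as well as the $x_j$. By Lemma \ref{lem:null}(2), $\bar R$ is a retract of
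\[\bar R/(x_j,\ v_m: m>n)\simeq R\wedge_{MU}H\F_p.\]
Hence $\bar R\simeq\bigvee_i\Sigma^{|e_i|}H\F_p$. In particular the Hurewicz images of the $e_i$ are linearly independent in $H_*\bar R$, and therefore in $H_*R$.

The comodule $H_*\BPn$ embeds in the dual Steenrod algebra \cite{wilson}, so its only primitives are the multiples of $1$. We have just shown that $\Phi_*$ is injective on primitives. A nonzero element of least degree in its kernel would be primitive, so $\Phi_*$ is injective.

Finally, each $v_i$ acts as zero on the homology of an $MU$-module. Writing $P$ for the Poincar\'e series, we get
\[P(H_*R)\prod_{i=0}^n(1+q^{2p^i-1})=P(H_*\bar R)=P(H_*H\F_p)\sum_iq^{|e_i|}.\]
The same formula holds for $\BPn$, with a single basis element. So the source and target of $\Phi_*$ have the same finite dimension in each degree, and $\Phi_*$ is an isomorphism.
\end{proof}

\subsection{Divisibility by $p^2$}
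Theorem \ref{thm:main} and Proposition \ref{prop:modp2} give the following.

\begin{corollary}
Let $R$ be an even quotient with $R_*$ torsion-free. If $v_m\in p^2R_*$ for all $m>n$, in some $p$-typical coordinate, then the unit of $R^\wedge_p$ extends over $\BPn$.
\end{corollary}

For example, $MU[z_{n+1},z_{n+2},\dots]/(x_j,\ v_m-p^2z_m: m>n)$ splits after $p$-completion, with one copy of $\BPn$ for each monomial in the $z_m$. Divisibility by $p$ is not sufficient.

\begin{proposition}\label{prop:sharp}
Let $n\ge1$ and $R=MU[z]/(x_j,\ v_{n+1},\ v_{n+2}-pz,\ v_{n+3},\ v_{n+4},\dots)$. The unit of $R^\wedge_p$ does not extend over $\BPn$.
\end{proposition}

\begin{proof}
An extension would give an $MU[z]$-module map $MU[z]\wedge\BPn\to R^\wedge_p$. From it we get an $R_*$-linear map $\lambda\colon R_*[t_1,t_2,\dots]\to\pi_*R^\wedge_p$ with $\lambda(1)=1$, which kills the ideal generated by the $\eta_R(v_m)$ for $m>n$.

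Let $I=(p,v_1,\dots,v_n)$, and let $\bar\lambda$ be the reduction of $\lambda$ modulo $I$. The module $I/I^2$ is free over $\F_p[z]$ on $p,v_1,\dots,v_n$. By \eqref{eq:rightunit}, the coefficient of $p$ in $\lambda(\eta_R(v_{n+2})\,t_{n+2}^k)=0$ gives
\[\bar\lambda\big((t_{n+2}+z)\,t_{n+2}^k\big)=0\qquad(k\ge0).\]
Hence $\bar\lambda(t_{n+2}^p)=(-z)^p\ne0$. But the coefficient of $v_1$ in $\lambda(\eta_R(v_{n+3}))=0$ gives $\bar\lambda(t_{n+2}^p)=0$.
\end{proof}

\subsection{The Hill--Hopkins--Ravenel theories}
Now let $p=2$, and let $G$ be cyclic of $2$-power order $2g$, with generator $\gamma$. We recall the definition of $\BPG$ from \cite[\S1.3]{BHSZ}, writing $s_i$ for the generators called $t_i^G$ there.

The underlying spectrum $R$ is the quotient of the even $\E_\infty$-ring $MU^{\wedge g}$ by a set of polynomial generators, so it is an even quotient. Its homotopy ring is
\[R_*=\Z_{(2)}[\gamma^as_i:0\le a<g,\ 1\le i\le m],\qquad|s_i|=2(2^i-1),\quad\gamma^gs_i=-s_i.\]
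It carries a $2$-typical law $\Gamma$. With $s_0=1$, the formal sum $\sum^{\Gamma^\gamma}_{0\le i\le m}s_ix^{2^i}$ is a strict isomorphism $\Gamma\to\Gamma^\gamma$.

\begin{lemma}\label{lem:hhrrank}
The law $\Gamma$ has rank at most $gm$.
\end{lemma}

\begin{proof}
Let $\ell$ be the logarithm of $\Gamma$, and put $\theta_a=\sum_{i=0}^m[\gamma^as_i]T^i$. Taking logarithms of the isomorphism gives $\ell=(\gamma\ell)\cdot\theta_0$. Applying powers of $\gamma$, we get
\[\ell=(\gamma^g\ell)\cdot\Theta,\qquad\Theta=\theta_{g-1}\cdots\theta_1\theta_0.\]
The element $\gamma^g$ acts by $(-1)^d$ in dimension $2d$. So $\gamma^g\ell_k=-\ell_k$ for $k\ge1$, that is, $\ell+\gamma^g\ell=2\delta$. Therefore
\[(\gamma^g\ell)\cdot(1+\Theta)=2\delta.\]
So $1-\Theta$ is a type of $\Gamma^{\gamma^g}$, which is strictly isomorphic to $\Gamma$. It is a polynomial in $T$ of degree at most $gm$.
\end{proof}

\begin{theorem}\label{thm:hhr}
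Let $m\ge1$ and $h=gm$. After $2$-completion, the underlying spectrum of $\BPG$ is equivalent to $\bigvee_d(\Sigma^{2d}BP\langle h\rangle)^{\vee n_d}$, where
\[\sum_dn_dq^d=\frac{\prod_{i=1}^h(1-q^{2^i-1})}{\prod_{i=1}^m(1-q^{2^i-1})^g}.\]
\end{theorem}

\begin{proof}
Carrick and Hill show that $2,v_1,\dots,v_h$ is a regular sequence in $R_*$ with finite quotient \cite[\S3.1]{CH}. The Poincar\'e series of that quotient, with dimensions halved, is therefore the displayed polynomial. Now apply Lemma \ref{lem:hhrrank} and Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. 80 (1976).

\bibitem{AL} V.~Angeltveit and J.~A. Lind, \emph{Uniqueness of $BP\langle n\rangle$}, arXiv:1501.01448.

\bibitem{BHSZ} A.~Beaudry, M.~A. Hill, X.~D. Shi and M.~Zeng, \emph{Models of Lubin--Tate spectra via Real bordism theory}, arXiv:2001.08295.

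\bibitem{carrick} C.~Carrick, \emph{On the Adams spectral sequence of $eo_2(C_4)$}, arXiv:2611.16531.

\bibitem{CH} C.~Carrick and M.~A. Hill, \emph{On higher real $K$-theories and finite spectra}, arXiv:2507.07051.

\bibitem{culver} D.~Culver, \emph{On $BP\langle2\rangle$-cooperations}, arXiv:1708.03001, and \emph{The $BP\langle2\rangle$-cooperations at odd primes}, arXiv:1809.06898.

\bibitem{DP} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).

\bibitem{drinfeld} V.~Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem{ekmm} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem{HW} J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. 196 (2022).

\bibitem{hazewinkel} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

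\bibitem{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem{kane} R.~M. Kane, \emph{Operations in connective $K$-theory}, Mem. Amer. Math. Soc. 34 (1981).

\bibitem{lawson} T.~Lawson, \emph{Structured ring spectra and displays}, Geom. Topol. 14 (2010), 1111--1127.

\bibitem{lee} D.~J. Lee, \emph{Uniqueness of $p$-local truncated Brown--Peterson spectra}, arXiv:2405.00889.

\bibitem{mahowald} M.~Mahowald, \emph{$bo$-resolutions}, Pacific J. Math. 92 (1981).

\bibitem{pstragowski} P.~Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem{ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{tatum} E.~E. Tatum, \emph{On a spectrum-level splitting of the $BP\langle2\rangle$-cooperations algebra}, arXiv:2208.11772.

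\bibitem{wilson} W.~S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology, part II}, Amer. J. Math. 97 (1975).

\bibitem{zink} T.~Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque 278 (2002).

\end{thebibliography}

\end{document}
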